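# Real conjugacy classes yielding the tubes in real sections of resolved quotient singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite subgroup of SL(n,C) be given together with a real structure. For $n\le3$ we show that a non-empty real section of a projective crepant resolution is built from exactly one $i$-handle for each real conjugacy class of age $i$. No handle can be saved, since the same classes count the mod 2 Betti numbers.

In arbitrary dimension the Betti numbers are expressed by invariants of the centralizers. The simple count persists for abelian groups and for groups of odd order. For general groups it fails in every dimension $n\ge4$.

For $k\ge3$ no real section of an ADE resolution is a vertex of $k$ tubes. The proposed identification with ${\rm A}_{k-1}$ becomes correct after multiplication by a line.

AMS Nr.: 14E16, 14P25, 20E45, 32S45, 57R65

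## 1. Introduction

The conjugacy classes of a finite group $G\subset{\rm SL}(n,\mathbb C)$ are known to give the Betti numbers of a crepant resolution of $\mathbb C^n/G$.$^{1-3}$ Much less is known about its real sections, by which we mean fixed sets of antiholomorphic involutions. Rainer$^4$ proposed that the resolution of ${\rm A}_{k-1}$ has a real section shaped like a vertex of $k$ tubes, and used this to relate SU($k$) to a tubular model of space-time observation.

For surfaces the real sections can be read off from classical normal forms,$^5$ and other real or arithmetic versions of the McKay correspondence have been studied.$^{6,7}$ The Betti numbers of compact real toric manifolds are known,$^{8,9}$ and the real section for $\mathbb C^3/\mathbb Z_3$ is a familiar special Lagrangian.$^{10}$ We know of no earlier determination for general subgroups of SL(3,C). The present paper gives one, for all real structures.

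Sec. 2 defines real conjugacy classes and states the main result, Theorem 1.

Sec. 3 shows that a real section is connected, and that for $n\le3$ every real element is inverted by an antilinear involution.

Sec. 4 recalls the Morse theory of real sections, following Duistermaat$^{11}$ and Baird.$^{12}$

Sec. 5 proves Theorem 1.

Sec. 6 treats arbitrary dimension. It starts from a recent motivic formula of Satriano and Usatine,$^{13}$ on which Theorem 1 does not depend, and evaluates the real terms of that formula for three families of groups.

Sec. 7 shows by explicit examples that the bound $n\le3$ is optimal, and that real crepant resolutions can be obstructed.

In Sec. 8 the results are applied to the vertices of Ref. 4. We close with a discussion.

## 2. Real sections and real conjugacy classes

Let $V=\mathbb C^n$, let $G\subset{\rm SL}(V)$ be finite, and put $X=V/G$. A *real structure* is a finite group $\hat G$ of $\mathbb R$-linear automorphisms of $V$ which contains $G$ with index 2, and whose remaining elements are antilinear. It induces a conjugation $\sigma$ on $X$. We choose a Hermitian norm preserved by $\hat G$, and write $S$ for the set of antilinear involutions in $\hat G$.

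A *real resolution* is a projective crepant resolution $\pi:Y\to X$ to which $\sigma$ lifts. For $n\le3$ one always exists, namely the $G$-Hilbert scheme.$^{14}$ Its *real section* is $M=Y(\mathbb R)$. This is empty or an $n$-manifold. It is oriented by a real multiple of the holomorphic volume form, once that form is normalized to be real.

Let $g\in G$ have order $m$, and put $\zeta=e^{2\pi i/m}$. Write the eigenvalues of $g$ as $\zeta^{a_1},\dots,\zeta^{a_n}$ with $0\le a_i<m$. Then
$$
{\rm age}(g)=\frac1m\sum_i a_i,\qquad {\rm age}(g)+{\rm age}(g^{-1})=n-\dim V^g. \tag{2.1}
$$
For antilinear $h\in\hat G$ the element $hg^{-1}h^{-1}$ has the same eigenvalues as $g$. Thus $\sigma$ acts on the conjugacy classes by
$$
[g]\mapsto[hg^{-1}h^{-1}], \tag{2.2}
$$
preserving the age.

We call $g$ *real* if its class is fixed by (2.2), i.e. if some antilinear element of $\hat G$ inverts $g$. We call $g$ *strongly real* if some $s\in S$ inverts it. Let $r_i$ be the number of real classes of age $i$.

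Betti numbers are taken with coefficients in $\mathbb F_2$ unless stated otherwise, and $P(M;t)=\sum b_i(M)t^i$.

**Theorem 1.** *Let $n\le3$, and let $Y$ be any real resolution. If $S$ is empty, so is $M$. Otherwise $M$ is the interior of a compact connected manifold having a handle decomposition with exactly $r_i$ handles of index $i$, and*
$$
b_i(M)=r_i\qquad\text{for all } i. \tag{2.3}
$$

By the Morse inequalities this decomposition is minimal. In particular $\pi_1(M)$ has rank exactly $r_1$.

## 3. Action of the antilinear involutions

An antilinear element of $\hat G$ inverts $g$ if and only if it preserves each eigenspace of $g$. Indeed, if $gv=\alpha v$, then $hgv=\bar\alpha hv$. We use this repeatedly.

**Lemma 1.** *In any dimension, $M$ is non-empty if and only if $S$ is non-empty, and then $M$ is connected.*

*Proof.* Let $V^\circ$ be the set on which $G$ acts freely. Since $G$ contains no reflections, its complement is a finite union of subspaces of codimension at least 2. The map $\pi$ is an isomorphism over $X^\circ=V^\circ/G$, and $X^\circ(\mathbb R)$ is dense in $M$.

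A real point of $X^\circ$ is the orbit of a vector $v$ fixed by an antilinear $h$. Then $h^2\in G$ fixes $v$, so $h\in S$. Hence $X^\circ(\mathbb R)$ is the union of the images $M_s$ of the sets $V^s\cap V^\circ$, $s\in S$. Each of these sets is $\mathbb R^n$ with subspaces of codimension at least 2 removed, so it is non-empty and connected.

To join $M_s$ to $M_{s'}$ we use a twisted arc as in Ref. 3. Put $g=s's$, of order $m$. Then $s$ inverts $g$. Choose $y\in V^s\cap V^\circ$ and write $y=\sum_{0\le a<m}y_a$ with $gy_a=\zeta^ay_a$. Each $y_a$ is fixed by $s$. The curve $\gamma(\tau)=\sum\tau^ay_a$ therefore satisfies
$$
\gamma(\zeta\tau)=g\gamma(\tau),\qquad s\gamma(\tau)=\gamma(\bar\tau). \tag{3.1}
$$
Its image in $X$ is a real polynomial curve in the variable $t=\tau^m$. Since $\gamma(1)=y$, it lies in $X^\circ$ for all but finitely many $t$. By properness it lifts to $Y$, and real $t$ give a path in $M$.

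For $t>0$ we may take $\tau$ real, and then $s$ fixes $\gamma(\tau)$. For $t<0$ we take $\tau=|t|^{1/m}e^{i\pi/m}$. Then $\zeta\bar\tau=\tau$, so $s'=gs$ fixes $\gamma(\tau)$ by (3.1). The path thus meets both $M_s$ and $M_{s'}$. ∎

**Lemma 2.** *If $n\le3$ and $S$ is non-empty, every real element is strongly real.*

*Proof.* Let the antilinear element $h$ invert $g$. An antilinear map of finite order on a line has the form $z\mapsto c\bar z$ with $|c|=1$, so it is an involution. If all eigenspaces of $g$ are lines, $h$ is therefore an involution. If $g$ is scalar, every $s\in S$ inverts it.

There remains the case $n=3$ with eigenspaces $\ell$ and $\ell^\perp$, where $\ell$ is a line. Replacing $h$ by an odd power, we may assume that its order is a power of 2. If $h^2=1$ we are done.

Otherwise $h^2$ is a non-trivial element of SL(3,C), so its fixed space is at most a line. But $h^2$ is the identity on every $h$-invariant line. Hence $\ell$ is the only $h$-invariant line.

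Let $Q$ be a Sylow 2-subgroup of $\hat G$ containing $h$. The projective plane $\mathbb P(V)$ has odd Euler characteristic, so $Q$ has a fixed point on it. This point can only be $\ell$. By Sylow's theorem $Q$ contains a conjugate $s$ of an element of $S$. This $s$ is an antilinear involution preserving $\ell$ and $\ell^\perp$, so it inverts $g$. ∎

## 4. Action of the dilatations on the resolution

Here $n$ is arbitrary. By Ito and Reid$^1$ the exceptional prime divisors of $\pi$ correspond bijectively to the classes of age 1. The divisor $E_g$ is defined by the monomial valuation with weights $a_1,\dots,a_n$ in eigencoordinates of $g$. These valuations are invariant under the dilatations of $V$, and $\sigma$ permutes them according to (2.2).

Since $X$ is $\mathbb Q$-factorial, there is a $\pi$-ample divisor supported on the $E_g$, and we may take it $\sigma$-invariant. Hence $Y$ is the blow up of a real homogeneous ideal. It is a closed real subvariety of some $\mathbb C^d\times\mathbb P^r$, and the dilatations $\mathbb C^*$ act on it diagonally, with positive weights on $\mathbb C^d$.

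Let $Z_j$ be the connected components of the fixed set of $\mathbb C^*$. They are smooth and projective. Let $d_j=\dim Z_j$, and let $\lambda_j$ be the number of negative weights normal to $Z_j$.

Write $W_j^+$ and $W_j^-$ for the sets of points which tend to $Z_j$ as the dilatation factor tends to $0$ and to $\infty$. By Białynicki-Birula$^{15}$ they are Zariski locally trivial affine bundles over $Z_j$, with
$$
\dim W_j^+=n-\lambda_j,\qquad \dim W_j^-=d_j+\lambda_j. \tag{4.1}
$$
The $W_j^+$ partition $Y$ and the $W_j^-$ partition $\pi^{-1}(0)$. If $\sigma$ preserves $Z_j$, these bundles are defined over $\mathbb R$. Otherwise they have no real points.

Let $f$ be the Hamiltonian of the circle action for the standard Kähler metric. It is proper and bounded below, and its gradient generates the positive real dilatations. The isometry $\sigma$ preserves $f$ and the weight spaces. So $f|_M$ is a Morse–Bott function whose critical manifolds are the $Z_j(\mathbb R)$, with index $\lambda_j$.

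The next lemma says that this function is perfect. It is due to Duistermaat$^{11}$ for compact $Y$; for the present situation see Ref. 12, Sec. 4. We include the standard proof by correspondences.

**Lemma 3.**
$$
P(M;t)=\sum_j t^{\lambda_j}\,P(Z_j(\mathbb R);t). \tag{4.2}
$$

*Proof.* For a critical value $c$, let $Y_c$ be the union of the $W_j^+$ with $f(Z_j)\ge c$. It is closed in $Y$, and the $W_j^+$ with $f(Z_j)=c$ are open in it.

Fix such a $j$ with $Z_j$ real. Let $\Gamma$ be a resolution of the closure, in $Y\times Z_j$, of the graph of $W_j^+\to Z_j$, chosen to be an isomorphism over the graph. Then $\Gamma\to Y_c$ is proper and is an isomorphism over $W_j^+$.

Every Borel–Moore class on $W_j^+(\mathbb R)$ is Poincaré dual to the pull-back of a class on $Z_j(\mathbb R)$. It therefore extends to $\Gamma(\mathbb R)$ and, by push-forward, to $Y_c(\mathbb R)$. Hence the long exact sequences of the filtration by the $Y_c(\mathbb R)$ split. Poincaré duality on $M$ and on the $W_j^+(\mathbb R)$ gives (4.2). ∎

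## 5. Subgroups of SL(2,C) and SL(3,C)

We now prove Theorem 1. By Lemma 1 we may assume that $S$ is non-empty, and then $b_0(M)=1=r_0$. Since $M$ is connected and not compact, $b_n(M)=0=r_n$.

*Euler characteristic.* The rational cohomology of $Y$ vanishes in odd degrees, and the divisors $E_g$ form a basis of $H^2(Y;\mathbb Q)$.$^{1,2}$ For $n=3$ the divisors contained in $\pi^{-1}(0)$ form a basis of $H_4(Y;\mathbb Q)$.

These compact divisors are the $E_g$ with $V^g=0$. By (2.1) they correspond, through $g\mapsto g^{-1}$, to the classes of age 2. Hence exactly $r_2$ of them are real.

The conjugation permutes both bases according to (2.2), with sign $-1$ in degree 2 and $+1$ in degree 4. The Lefschetz formula gives
$$
\chi(M)=1-r_1+r_2. \tag{5.1}
$$
For $n\le2$ this proves (2.3). For $n=3$ it remains to show that $b_2(M)=r_2$.

*Second Betti number.* Since $W_j^-\subset\pi^{-1}(0)$, we have $d_j+\lambda_j\le2$. By (4.2), $b_2(M)$ is thus the total number of connected components of those $Z_j(\mathbb R)$ for which $d_j+\lambda_j=2$.

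The closures of the corresponding $W_j^-$ are precisely the compact divisors. So there are $r_2$ real components $Z_j$ of this kind. We claim that each has a non-empty connected real locus.

Let $E_g$ be the closure of $W_j^-$. The element $g$ is real, so by Lemma 2 some $s\in S$ inverts it. Then $g$ is diagonal in a basis of $V^s$. The weighted blow up of $V$ which defines the valuation of $g$ is therefore defined over $\mathbb R$, and its exceptional divisor is an $\mathbb R$-rational weighted projective plane. This plane dominates $E_g$, and hence $Z_j$, by real rational maps.

It follows that $Z_j(\mathbb R)$ is non-empty. If $d_j\le1$, Lüroth's theorem shows that $Z_j$ is a point or $\mathbb P^1_{\mathbb R}$. If $d_j=2$, then $\lambda_j=0$, and (4.2) gives $b_0(Z_j(\mathbb R))\le b_0(M)=1$. This proves the claim. Thus $b_2(M)=r_2$, and (5.1) yields $b_1(M)=r_1$.

*Handles.* Every component of a critical manifold of $f|_M$ is a point, a circle or a closed surface. Each of these carries a Morse function whose numbers of critical points equal its mod 2 Betti numbers.

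Add small multiples of these functions to $f$, cut off near the critical manifolds. The result is a proper Morse function on $M$, bounded below. By (4.2) it has exactly $b_i(M)=r_i$ critical points of index $i$. This gives the handle decomposition and completes the proof of Theorem 1. ∎

Three examples illustrate the theorem. In each, $\sigma$ is ordinary complex conjugation.

(i) If $G\subset{\rm SO}(3)$, every element has eigenvalue 1, so $r_2=0$ and $M$ is an open handlebody. A class is real when it equals its inverse. For the icosahedral group the genus is 4.

(ii) Klein's simple group of order 168 is generated by two real matrices and ${\rm diag}(\zeta,\zeta^2,\zeta^4)$, with $\zeta$ of order 7. Conjugation inverts the last generator, so both classes of order 7 are real. The other classes are determined by their orders 1, 2, 3, 4, and are real as well. Thus $M$ has four 1-handles and one 2-handle, for every real resolution.

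(iii) For the scalar group $\mathbb Z_3$ the section retracts onto $\mathbb{RP}^2$, in agreement with $r_0=r_1=r_2=1$. So rational coefficients could not be used in (2.3).

## 6. Arbitrary dimension

Let $\beta(Z)\in\mathbb Z[u]$ be the virtual Poincaré polynomial of a real variety.$^{16}$ It is additive and multiplicative, depends only on the real points, and has degree at most $\dim Z$. For smooth $Z$ with compact real locus it equals $P(Z(\mathbb R);u)$. Also $\beta(\mathbb A^1)=u$.

By (4.1), (4.2) and Poincaré duality on the $Z_j(\mathbb R)$,
$$
\beta(Y)=\sum_ju^{\,n-\lambda_j-d_j}P(Z_j(\mathbb R);u)=u^nP(M;u^{-1}). \tag{6.1}
$$

The invariant $\beta$ extends to Ekedahl's Grothendieck ring of stacks$^{17}$ and to the completed Grothendieck ring of varieties, with values in $\mathbb Z((u^{-1}))$.

A finite group $\hat H$ with a subgroup $H$ of index 2 defines a real form of the classifying stack $BH$. Let $e(\hat H)$ be the value of $\beta$ on this form. Its real points correspond to the involutions in $\hat H\setminus H$. If there are none, $e(\hat H)=0$.

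Otherwise such an involution makes $H$ a real group scheme $H_{\mathbb R}$, and
$$
e(\hat H)=\frac{\beta(T/H_{\mathbb R})}{\beta(T)} \tag{6.2}
$$
for every special real group $T\supset H_{\mathbb R}$. Here *special* means that all $T$-torsors are Zariski locally trivial.

For real $g\in G$, let $\hat C(g)$ consist of the centralizer $C(g)$ together with the antilinear elements which invert $g$.

**Theorem 2.** *For every $n$ and every real resolution,*
$$
P(M;u^{-1})=\sum_{[g]\ \rm real}u^{-{\rm age}(g)}\,e(\hat C(g)). \tag{6.3}
$$
*In particular the Betti numbers of $M$ do not depend on the resolution. If $S$ is non-empty and $G$ is abelian or has odd order, then $b_i(M)=r_i$ for all $i$.*

*Proof of (6.3).* If $S$ is empty, both sides vanish. Otherwise $\mathcal X=[V/G]$ is a smooth real stack, and $\mathcal X\to X$ is proper, birational and crepant.

We apply Theorem D of Ref. 13, which holds over any field. In this situation it states that, in the completed Grothendieck ring of real varieties,
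$$
[Y]=\sum_{\mathcal Y}[\mathbb A^1]^{{\rm age}(\mathcal Y)}\,[\mathcal Y]. \tag{6.4}
$$
The sum runs over the connected components of the cyclotomic inertia stack, which parametrizes representable maps $B\mu_m\to\mathcal X$.

Over $\mathbb C$ the components are the stacks $[V^g/C(g)]$, where $g$ is the image of $e^{2\pi i/m}$. Conjugation inverts this root of unity, so it acts on the components by (2.2). A pair of exchanged components has no real points. The component of a real class is a vector bundle of rank $\dim V^g$ over the real form of $BC(g)$ given by $\hat C(g)$.

Now apply $\beta$ to (6.4) and use (2.1) and (6.1). Replacing $g$ by $g^{-1}$, which does not change $\hat C(g)$, gives (6.3). ∎

If $G$ is abelian, all antilinear elements act on it in the same way, so any $s\in S$ inverts every real element. If $G$ has odd order, $\hat C(g)$ has twice odd order and contains an antilinear involution. The last assertion of Theorem 2 therefore follows from parts (a) and (b) of the next lemma.

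**Lemma 4.** *Suppose that $\hat H\setminus H$ contains an involution.*

*(a) If $H$ is abelian, then $e(\hat H)=1$.*

*(b) If $H$ has odd order, then $e(\hat H)=1$.*

*(c) If $H$ is a finite group of unit quaternions containing $-1$, and $\hat H=H\times\mathbb Z_2$, then*
$$
e(\hat H)=\frac{P(S^3/H;u)}{(1+u)(1+u^2)}. \tag{6.5}
$$

*Proof.* (a) Embed $H_{\mathbb R}$ in a product $T$ of copies of the real tori $\mathbb R^*$ and $\mathbb C^*$. Such a torus is special.

Every real torus is a product of copies of $\mathbb R^*$, $S^1$ and $\mathbb C^*$, on which $\beta$ takes the values $u-1$, $u+1$ and $u^2-1$. Hence $\beta(T)=(u-1)^a(u+1)^b$, where $a$ and $b$ are the multiplicities of $+1$ and $-1$ for the conjugation on the characters. These numbers are invariant under isogeny. So $\beta(T/H_{\mathbb R})=\beta(T)$, and (6.2) applies.

(b) Let $W$ be a real representation of $H_{\mathbb R}$ of dimension $N$, whose free locus $W^\circ$ has a complement of codimension $c$. We can make $c$ as large as we like. By additivity,
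$$
u^Ne(\hat H)=\beta(W^\circ/H_{\mathbb R})+O(u^{N-c}). \tag{6.6}
$$
All involutions of $\hat H$ are conjugate. Hence $q:W^\circ(\mathbb R)\to(W^\circ/H_{\mathbb R})(\mathbb R)$ is surjective, and it is a Galois covering whose group $K=H_{\mathbb R}(\mathbb R)$ has odd order.

By Ref. 18, $\beta$ is a graded Euler characteristic of the spectral sequence of mod 2 semialgebraic chains with the Nash constructible filtration. A closed subvariety gives a short exact sequence of these filtered complexes. Taking $K$-invariants is exact, so it defines an additive polynomial $\beta^K$ on varieties with $K$-action, of degree at most the dimension. The relevant page for $\mathbb R^N$ is one-dimensional, so $\beta^K(W)=u^N$.

Nash constructible functions are stable under pull-back and push-forward by $q$. Thus $q^*$ and $q_*$ preserve the filtration. They satisfy $q_*q^*=1$ and $q^*q_*=\sum_{x\in K}x$, and so identify the filtered complex of the quotient with the $K$-invariant part. Hence
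$$
\beta(W^\circ/H_{\mathbb R})=\beta^K(W^\circ)=u^N+O(u^{N-c}).
$$
With (6.6) this gives $e(\hat H)=1+O(u^{-c})$ for arbitrarily large $c$.

(c) Take for $T$ the multiplicative group of the quaternions. It is special, and $\beta(T)=u^4-1$. Put $\bar H=H/\{\pm1\}$. The map $T/H\to{\rm SO}_3/\bar H$ is a torsor under $\mathbb G_m/\{\pm1\}\cong\mathbb G_m$.

A coset $x\bar H$ with $x\in{\rm SO}(3,\mathbb C)$ is real when $x^{-1}\bar x\in\bar H$. But $x^{-1}\bar x=(x^*x)^{-1}$ is positive Hermitian, so it has finite order only if it is 1. The real locus of ${\rm SO}_3/\bar H$ is therefore the closed manifold ${\rm SO}(3)/\bar H=S^3/H$. Thus $\beta(T/H)=(u-1)P(S^3/H;u)$, and (6.2) gives (6.5). ∎

For the quaternion group, (6.5) equals $(1+u+u^2)/(1+u^2)$. So the class of its classifying stack over $\mathbb R$ is not 1. Over $\mathbb C$ this class is trivial for every finite subgroup of GL(3).$^{19}$

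## 7. Explicit description of two quotients in dimension four

**Theorem 3.** *(a) For every $n\ge4$ there is a real resolution with non-empty real section whose Betti numbers count neither the real nor the strongly real classes by age.*

*(b) There is a four-dimensional quotient with a real structure which has projective crepant resolutions, but no real resolution.*

*Proof.* (a) Let $V=\mathbb C^2\oplus\mathbb C^2$. Let $G$ be the group of order 8 generated by the sign changes of the two summands and by their exchange. Put $j(z_1,z_2)=(-\bar z_2,\bar z_1)$, and let $\hat G$ be generated by $G$ and $(j,j)$.

The Hilbert scheme $Y$ of two points on $T^*\mathbb P^1$ is a real resolution. The map $j$ induces an involution of $T^*\mathbb P^1$ without fixed points, which is antipodal on the zero section. A real subscheme of length 2 must therefore be a pair $\{p,jp\}$. So $M=T^*\mathbb P^1/j$, which retracts onto $\mathbb{RP}^2$, and
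$$
(b_0,b_1,b_2)=(1,1,1). \tag{7.1}
$$

The map $(j,j)$ commutes with $G$, and each of the five classes of $G$ is its own inverse. All five are real. Their ages are $0,1,1,2,2$, which would predict $(1,2,2)$.

The set $S$ consists of the two maps $(v,w)\mapsto\pm(jw,-jv)$. A strongly real element is a product of two elements of $S$, so only $\pm1$ are strongly real. This would predict $(1,0,1)$.

Both counts differ from (7.1). Products with $\mathbb C^{n-4}$ give examples for all $n\ge4$.

(b) Let $G$ be the binary tetrahedral group, acting on $U=\mathbb C^2$ as a complex reflection group. Put $V=U\oplus\bar U$. The quotient has projective symplectic resolutions.$^{20}$ Since $V$ is the complexification of $U$ viewed as a real representation, it has a real structure $\hat G=G\times\langle\sigma\rangle$.

The real classes are those equal to their inverses: $1$, $-1$, and the class of order 4. The last is not strongly real, because $S=\{\pm\sigma\}$ is central. The element $-1$ has age 2.

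Since $H_1(S^3/G;\mathbb Z)=\mathbb Z_3$, we have $P(S^3/G;u)=1+u^3$. For a real resolution, (6.3) and (6.5) would give
$$
P(M;u^{-1})=(1+u^{-2})\,\frac{1-u+u^2}{1+u^2}=1-u^{-1}+u^{-2}.
$$
A Betti number cannot be negative, so no real resolution exists. ∎

## 8. Geometry of the vertices

A vertex of $k$ tubes is a sphere with $k$ punctures. For $n=2$ and $S$ non-empty, $M$ is a connected orientable surface.

The group $G$ acts freely on $V\setminus0$. So the complement of the exceptional set in $M$ is a disjoint union of open annuli, one for each $G$-conjugacy class in $S$. If $\nu$ is the number of these classes, $M$ has $\nu$ ends, and by Theorem 1 its genus $p$ satisfies
$$
2p+\nu-1=r_1. \tag{8.1}
$$

Consider ${\rm A}_{k-1}$ with $k\ge3$, where $G$ is cyclic of order $k$. An antilinear element of $\hat G$ either preserves the two eigenlines of $G$ or exchanges them.

In the first case all $k$ antilinear elements are involutions inverting $G$. Thus $r_1=k-1$. Conjugation by $g$ sends $s$ to $g^2s$, so $\nu=1$ for odd $k$ and $\nu=2$ for even $k$. The genus is $\lfloor(k-1)/2\rfloor$. In particular the resolution of ${\rm A}_2$ yields a punctured torus, not a pair of pants.

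In the second case the antilinear elements commute with $G$, so $r_1\le1$. Then $M$ is empty, a disc or a cylinder.

The table lists the values for the classical real normal forms$^5$ with non-empty section.

| type | equation | $r_1$ | ends $\nu$ | genus $p$ |
|---|---|---|---|---|
| ${\rm A}_{k-1}$ | $x^2-y^2+z^k$ | $k-1$ | 1 ($k$ odd), 2 ($k$ even) | $\lfloor(k-1)/2\rfloor$ |
| ${\rm A}_{k-1}$ | $x^2+y^2-z^k$ | 0 ($k$ odd), 1 ($k$ even) | 1 ($k$ odd), 2 ($k$ even) | 0 |
| ${\rm D}_m$ | $x^2+y^2z-z^{m-1}$ | $m$ | 2 ($m$ odd), 3 ($m$ even) | $\lfloor(m-1)/2\rfloor$ |
| ${\rm D}_m$ | $x^2+y^2z+z^{m-1}$ | $m-2$ | 2 ($m$ odd), 1 ($m$ even) | $\lfloor(m-2)/2\rfloor$ |
| ${\rm E}_6$ | $x^2+y^3-z^4$ | 6 | 1 | 3 |
| ${\rm E}_6$ | $x^2+y^3+z^4$ | 2 | 1 | 1 |
| ${\rm E}_7$ | $x^2+y^3+yz^3$ | 7 | 2 | 3 |
| ${\rm E}_8$ | $x^2+y^3+z^5$ | 8 | 1 | 4 |

*Table: Real sections of the resolved simple singularities*

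No entry is a vertex with $k\ge3$ tubes, and there is a uniform reason. Such a vertex would have $r_1\ge2$. The real exceptional curves form a subtree of the Dynkin graph, so two of them would be adjacent. Their real circles would cross transversally in exactly one point, which is impossible in a planar surface. Hence the identification in Ref. 4 holds as stated only for $k=2$.

It can be repaired in dimension three. Let the cyclic group of order $k$ act on $\mathbb C^2\oplus\mathbb C$, trivially on the last summand, and take ordinary conjugation. Then $r_1=k-1$ and $r_2=0$. By Theorem 1 the real section is an open orientable handlebody of genus $k-1$. A thickened sphere with $k$ punctures is the same handlebody, so
$$
M\cong(\text{vertex of }k\text{ tubes})\times\mathbb R. \tag{8.2}
$$

## 9. Discussion

Ref. 4 suggested that a finite group prescribes a tubular structure on a real section of its resolved quotient. Theorem 1 establishes this for all finite subgroups of SL(2,C) and SL(3,C). The tubes are 1-handles, one for each real class of age 1, rather than external legs. In dimension three each real class of age 2 adds a 2-handle. These statements are geometric, and we draw no conclusion about particle physics from them.

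From dimension four on, counting classes is not enough, and the centralizers enter through (6.3). We have evaluated $e(\hat H)$ only in the cases of Lemma 4. A formula for it in terms of group cohomology would make the correspondence explicit in all dimensions. It also remains to describe the attaching maps of the 2-handles in Theorem 1.
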